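\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the comparison principle]{An elementary proof of the comparison principle\\ for the Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison principle of Brasco, Prinari and Zagati for the sub-homogeneous Lane-Emden equation driven by the $p$-Laplacian. A subsolution $u$ and a positive supersolution $v$ are tested against $(u-t\,v)_+$. Summing a geometric series shows that $u/v$ is bounded from above, and one more choice of $t$ gives $u\le v$. Neither hidden convexity, nor Picone's inequality, nor regularity theory is used. The proof works on every open set, allows $u$ to change sign and applies to non-variational operators.
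\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The Lane-Emden equation}
Throughout this note we fix $\alpha>0$, two exponents $1\le q<p<\infty$ and an arbitrary open set $\Omega\subset\mathbb{R}^N$. We consider the equation
\begin{equation}\label{LE}
-\Delta_p u=\alpha\,|u|^{q-2}\,u\quad\mbox{ in }\Omega,\qquad\mbox{ where }\ \Delta_p u=\mathrm{div}\,(|\nabla u|^{p-2}\,\nabla u).
\end{equation}
For $q=1$, the right-hand side is understood to be the constant $\alpha$. This equation governs the extremals of the Sobolev-Poincar\'e inequality between $\|u\|_{L^q}$ and $\|\nabla u\|_{L^p}$, as well as the separable solutions of doubly nonlinear slow diffusion.

Brasco, Prinari and Zagati proved in \cite[Theorem 4.1]{BPZ} that, on a connected open set, a positive subsolution $u$ lies below a positive supersolution $v$ as soon as it does so on the boundary, in the Sobolev sense. The set may be irregular and have infinite volume. The functions are only required to be in $L^q$, with gradient in $L^p$. This is the main theorem of \cite{BPZ}, on which the uniqueness results and the geometric estimates of that paper are built. The difficulty is that for $q>1$ the right-hand side of \eqref{LE} is increasing in $u$, so that testing with $(u-v)_+$ produces a term with the wrong sign.

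\subsection{Main results}
Our aim is to give a simpler proof of this result, see Theorem \ref{thm:comparison}. It consists of three short steps:
\begin{itemize}
\item we test with $(u-t\,v)_+$ for $t\ge1$ and discard the gradient terms by monotonicity. What is left is an inequality for the distribution of the ratio $u/v$ with respect to the finite measure $|u|^q\,dx$;
\vskip.1cm
\item we take $t=2^j$ and sum over large $j$. This shows that $M=\mathrm{ess\,sup}\,(u/v)$ is finite;
\vskip.1cm
\item we take $t$ just below $M$. This shows that $M\le1$.
\end{itemize}
The only preparation is a routine density lemma, which we prove. Two hypotheses of \cite{BPZ}, the connectedness of $\Omega$ and the positivity of $u$, are never used. Moreover, $\Delta_p$ can be replaced by any monotone $(p-1)$-homogeneous operator in divergence form with the same growth (Proposition \ref{prop:general}).

\subsection{Some comments}
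The earlier proofs known to us, for this theorem and its close relatives, follow three main routes.

The proof in \cite{BPZ} is variational. It shows that the $p$-Dirichlet integral is convex along the curves $((1-t)\,\psi_0^q+t\,\psi_1^q)^{1/q}$ and determines the cases of equality \cite[Theorem 2.9]{BPZ}. It then checks that these curves preserve boundary values \cite[Proposition 2.11]{BPZ}, and that positive subsolutions and supersolutions are one-sided minimizers of the energy \cite[Proposition 3.5]{BPZ}. None of these facts is needed here.
\vskip.2cm\noindent
The second route goes back to Brezis and Oswald \cite{BO} and to D\'iaz and Sa\'a \cite{DS}. One tests with $(u^p-v^p)_+/u^{p-1}$ and $(u^p-v^p)_+/v^{p-1}$, and applies Picone's inequality (see \cite{BF} for the link with hidden convexity). This is quick when $u/v$ and $v/u$ are known to be bounded, as in Gallo and Squassina \cite[Lemma A.2]{GS}, where $\Omega$ satisfies an interior sphere condition. Without such information, the test functions have to be modified. For instance, for solutions on bounded open sets, Durastanti and Oliva \cite[Theorem 2.2]{DO} shift $u$ and $v$ by $\varepsilon$, truncate the numerator at height $k$, prove that the resulting quotients are admissible and then remove the two parameters in turn. See also Mosconi \cite{Mo} for uniqueness on sets of finite measure. Our test function is the positive part of a linear combination of $u$ and $v$. Hence no power or quotient is ever differentiated, and there is no shift or cut-off to remove. In return, Picone's method covers right-hand sides $f(x,u)$ with $f(x,u)/u^{p-1}$ merely decreasing in $u$, which we do not treat.
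\vskip.2cm\noindent
The third route is the closest to ours. It is the scaling method of Krasnosel'ski\u{\i} \cite{Kr} (see also Brezis and Kamin \cite{BK}): if $u\le M\,v$ for some $M>1$, then sub-homogeneity allows one to lower $M$. The idea of comparing $u$ with the multiples of $v$, and our third step, come from there. The method needs a finite $M$ to start from. On smooth sets this is usually supplied by boundary regularity and Hopf's lemma. In $\mathbb{R}^N$, Phuc and Verbitsky \cite{PV} obtain uniqueness for monotone homogeneous operators from two-sided pointwise estimates of nonlinear potential theory. Our contribution is the second step: the inequality which lowers $M$ also proves that $M$ is finite, for the sole reason that $u\in L^q(\Omega)$. We are not aware of an earlier occurrence of this observation.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the definitions and the density lemma. The comparison principle is proved in Section \ref{sec:3}. Section \ref{sec:4} records some immediate consequences of the statement and of its proof.

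\section{Preliminaries}\label{sec:2}

\subsection{Sobolev spaces}
We write $f_+=\max\{f,0\}$, and $1_E$ for the characteristic function of a set $E$. A function is called {\it positive} if it is strictly positive almost everywhere. Following \cite{BPZ}, we let $X^{q,p}(\Omega)$ be the space of all $f\in L^q(\Omega)$ whose weak gradient is in $L^p(\Omega;\mathbb{R}^N)$, with norm $\|f\|_{L^q}+\|\nabla f\|_{L^p}$. The closure of $C^\infty_0(\Omega)$ in this space is $X^{q,p}_0(\Omega)$.

We use the following textbook fact \cite[Lemmas 7.6 and 7.7]{GT}: if $f\in W^{1,1}_{\rm loc}(\Omega)$, then $f_+\in W^{1,1}_{\rm loc}(\Omega)$ and
\begin{equation}\label{plus}
\nabla f_+=1_{\{f>0\}}\,\nabla f,\qquad\qquad \nabla f=0\ \mbox{ a.\,e. on }\{f=0\}.
\end{equation}
The next lemma is standard, compare \cite[Lemma 2.4]{BPZ}.

\begin{lemma}\label{lem:test}
Let $w\in X^{q,p}_0(\Omega)$ and let $g\in X^{q,p}(\Omega)$ be non-negative. Then $(w-g)_+$ is a limit in $X^{q,p}(\Omega)$ of non-negative functions of $C^\infty_0(\Omega)$.
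\end{lemma}
\begin{proof}
Take $\psi_n\in C^\infty_0(\Omega)$ converging to $w$ in $X^{q,p}(\Omega)$ and almost everywhere. Set $f_n=\psi_n-g$ and $f=w-g$. Since $g\ge0$, the function $(f_n)_+\in X^{q,p}(\Omega)$ vanishes outside the support of $\psi_n$. By mollification, it is a limit of non-negative functions of $C^\infty_0(\Omega)$. It is thus enough to show that $(f_n)_+\to f_+$ in $X^{q,p}(\Omega)$. We have $|(f_n)_+-f_+|\le|\psi_n-w|$ and, by \eqref{plus},
\[
|\nabla (f_n)_+-\nabla f_+|\le|\nabla\psi_n-\nabla w|+\big|1_{\{f_n>0\}}-1_{\{f>0\}}\big|\,|\nabla f|.
\]
The last term tends to $0$ almost everywhere on $\{f\ne0\}$ and vanishes almost everywhere on $\{f=0\}$. It therefore tends to $0$ in $L^p(\Omega)$, by dominated convergence.
\end{proof}

\subsection{Weak solutions}
We set $\mathcal{A}(z)=|z|^{p-2}\,z$ for $z\in\mathbb{R}^N$, with $\mathcal{A}(0)=0$. This vector field is homogeneous and monotone:
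\begin{equation}\label{A}
\mathcal{A}(t\,z)=t^{p-1}\,\mathcal{A}(z),\qquad \langle\mathcal{A}(z)-\mathcal{A}(\xi),z-\xi\rangle\ge0,\qquad\mbox{ for } t>0 \mbox{ and } z,\xi\in\mathbb{R}^N.
\end{equation}
Indeed, by the Cauchy-Schwarz inequality, the scalar product is at least $(|z|^{p-1}-|\xi|^{p-1})\,(|z|-|\xi|)$.

\begin{defn}\label{defn:weak}
A function $u\in X^{q,p}(\Omega)$ is a {\it subsolution} of \eqref{LE} if
\begin{equation}\label{weak}
\int_\Omega\langle\mathcal{A}(\nabla u),\nabla\psi\rangle\,dx\le\alpha\int_\Omega|u|^{q-2}\,u\,\psi\,dx
\end{equation}
for all non-negative $\psi\in C^\infty_0(\Omega)$. It is a {\it supersolution} if the reverse inequality holds for all such $\psi$, and a {\it solution} if it is both.
\end{defn}

By H\"older's inequality, both sides of \eqref{weak} are continuous with respect to $\psi\in X^{q,p}(\Omega)$. Hence the functions $(w-g)_+$ of Lemma \ref{lem:test} are admissible test functions for subsolutions and supersolutions.

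\section{The comparison principle}\label{sec:3}

\begin{thm}[Comparison principle]\label{thm:comparison}
Let $\alpha>0$, $1\le q<p<\infty$ and let $\Omega\subset\mathbb{R}^N$ be any open set. Let $u\in X^{q,p}(\Omega)$ be a subsolution of \eqref{LE} and $v\in X^{q,p}(\Omega)$ a positive supersolution, with $(u-v)_+\in X^{q,p}_0(\Omega)$. Then
\[
u\le v\qquad\mbox{ a.\,e. in }\Omega.
\]
\end{thm}
\begin{proof}
We set
\[
s=\frac{u}{v}\qquad\mbox{ and }\qquad d\mu=|u|^q\,dx.
\]
The function $s$ is finite almost everywhere and the measure $\mu$ is finite. On $\{s>1\}$ we have $u>0$, so there $\mu$ has the same null sets as the Lebesgue measure.
\vskip.2cm\noindent
{\bf Step 1: testing.} Let $t\ge1$. By Lemma \ref{lem:test}, we can use the test function
\[
(u-t\,v)_+=\big((u-v)_+-(t-1)\,v\big)_+.
\]
We subtract $t^{p-1}$ times the inequality for $v$ from the inequality for $u$. By \eqref{plus} and \eqref{A},
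\[
0\le\int_{\{u>t\,v\}}\langle\mathcal{A}(\nabla u)-\mathcal{A}(t\,\nabla v),\nabla u-t\,\nabla v\rangle\,dx
\le\alpha\int_{\{u>t\,v\}}\big(u^{q-1}-t^{p-1}\,v^{q-1}\big)\,(u-t\,v)\,dx.
\]
Factoring out $-u^q$ in the last integrand, we obtain
\begin{equation}\label{key}
\int_{\{s>t\}}\left(\frac{t^{p-1}}{s^{q-1}}-1\right)\left(1-\frac{t}{s}\right)d\mu\le0,\qquad\mbox{ for every }t\ge1.
\end{equation}
\vskip.2cm\noindent
{\bf Step 2: the ratio is bounded from above.} Let $\varepsilon_j=4^q\,2^{-j\,(p-q)}$. Since $q<p$, there is $k\in\mathbb{N}$ such that
\[
\vartheta:=\sum_{j\ge k}\varepsilon_j<1.
\]
We take $t=2^j$ with $j\ge k$. On $\{t<s\le4\,t\}$ we have
\[
\frac{t^{p-1}}{s^{q-1}}-1\ge\frac{t^{p-1}}{(4\,t)^{q-1}}-1=\frac{4}{\varepsilon_j}-1\ge\frac{2}{\varepsilon_j}.
\]
Thus the integrand in \eqref{key} is non-negative on $\{t<s\le2\,t\}$ and at least $1/\varepsilon_j$ on $\{2\,t<s\le4\,t\}$. On $\{s>4\,t\}$ it is at least $-1$. Therefore \eqref{key} gives
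\[
\mu\big(\{2^{j+1}<s\le2^{j+2}\}\big)\le\varepsilon_j\,\mu\big(\{s>2^{j+2}\}\big)\le\varepsilon_j\,\mu\big(\{s>2^{k+1}\}\big).
\]
Summing over $j\ge k$, we get
\[
\mu\big(\{s>2^{k+1}\}\big)\le\vartheta\,\mu\big(\{s>2^{k+1}\}\big).
\]
As $\mu$ is finite and $\vartheta<1$, it follows that $s\le2^{k+1}$ almost everywhere.
\vskip.2cm\noindent
{\bf Step 3: the ratio is at most $1$.} Let $M<+\infty$ be the essential supremum of $s$, and suppose that $M>1$. Then $M^{p-1}>M^{q-1}$, so we can choose $1<t<M$ with $t^{p-1}>M^{q-1}$. The set $\{s>t\}$ has positive measure, and the integrand in \eqref{key} is strictly positive almost everywhere on it. This contradicts \eqref{key}. Hence $M\le1$, that is, $u\le v$ almost everywhere.
\end{proof}

\begin{rem}
The positivity of $v$ is what makes the dyadic layers in Step 2 exhaust the set $\{u>2^{k+1}\,v\}$. For $q>1$ it cannot be weakened to $v\ge0$: take $v\equiv0$, and let $u$ be the positive solution in a ball with zero boundary values. The condition $q<p$ cannot be weakened to $q\le p$ either: take $p=q=2$, $\alpha=1$, $\Omega=(0,\pi)$, $v(x)=\sin x$ and $u=2\,v$.
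\end{rem}

\section{Applications and extensions}\label{sec:4}

\subsection{Solutions of the Lane-Emden equation}
We recover, on any open set, the uniqueness part of \cite[Corollary 4.4]{BPZ} and the bound on sign-changing solutions of \cite[Corollary 4.7]{BPZ}. The latter needs no separate argument, since Theorem \ref{thm:comparison} has no sign condition on $u$.

\begin{cor}[Uniqueness and hierarchy]
Let $u,v\in X^{q,p}(\Omega)$ be solutions of \eqref{LE}, with $v$ positive.
\begin{enumerate}
\item[{\it (i)}] If $u$ is positive and $u-v\in X^{q,p}_0(\Omega)$, then $u=v$ almost everywhere.
\item[{\it (ii)}] If $q>1$ and $u\in X^{q,p}_0(\Omega)$, then $|u|\le v$ almost everywhere.
\end{enumerate}
\end{cor}
\begin{proof}
In case {\it (i)}, Lemma \ref{lem:test} with $g=0$ shows that $(u-v)_+$ and $(v-u)_+$ belong to $X^{q,p}_0(\Omega)$. Thus Theorem \ref{thm:comparison} applies in both directions. In case {\it (ii)}, both $u$ and $-u$ are solutions, and $(\pm u-v)_+\in X^{q,p}_0(\Omega)$ by Lemma \ref{lem:test} with $g=v$. Theorem \ref{thm:comparison} then gives $\pm u\le v$.
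\end{proof}

\subsection{Non-variational operators}

\begin{prop}\label{prop:general}
Let $\mathcal{A}:\Omega\times\mathbb{R}^N\to\mathbb{R}^N$ be a Carath\'eodory function and let $\Lambda>0$. Suppose that, for almost every $x\in\Omega$, the field $\mathcal{A}(x,\cdot)$ satisfies \eqref{A} and $|\mathcal{A}(x,z)|\le\Lambda\,|z|^{p-1}$ for every $z\in\mathbb{R}^N$. Then Theorem \ref{thm:comparison} holds for the equation
\[
-\mathrm{div}\,\mathcal{A}(x,\nabla u)=\alpha\,|u|^{q-2}\,u\qquad\mbox{ in }\Omega,
\]
with subsolutions and supersolutions as in Definition \ref{defn:weak}.
\end{prop}
\begin{proof}
The growth bound makes the left-hand side of \eqref{weak} continuous with respect to $\psi\in X^{q,p}(\Omega)$, so the same test functions are admissible. Step 1 uses no other property of the operator than \eqref{A}. Steps 2 and 3 do not involve the operator.
\end{proof}

For example, with $p=2$ one can take $\mathcal{A}(x,z)=B(x)\,z$, where $B$ is a bounded measurable matrix field such that $\langle B(x)\,z,z\rangle\ge0$. It need not be symmetric or uniformly elliptic.

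\end{document}
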